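# A short proof of the classification of noncommuting quadrilaterals with sides of index at most 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grossman and Izumi proved that there are exactly seven noncommuting irreducible quadrilaterals of hyperfinite II₁ factors whose sides have index at most 4. We give a short proof, including existence and uniqueness. A dimension count gives three quadrilaterals coming from finite groups. One fusion identity gives the other four, which correspond to the depth-four vertices of $A_7$, $D_6$ and $E_7^{(1)}$ up to symmetry.

## 1. Introduction

An *irreducible quadrilateral* consists of II₁ factors $N\subset P,Q\subset M$ with
$$[M:N]<\infty,\qquad N'\cap M=\mathbb C,\qquad P\cap Q=N,\qquad P\vee Q=M.$$
Its *lower sides* are $N\subset P$ and $N\subset Q$. Its *upper sides* are $P\subset M$ and $Q\subset M$. It is *noncommuting* if the trace-preserving expectations $E_P,E_Q$ do not commute, or equivalently if $E_PE_Q\ne E_N$. Two quadrilaterals are *conjugate* if an isomorphism $M\to\tilde M$ carries $P$ onto $\tilde P$ and $Q$ onto $\tilde Q$.

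**Theorem** (Grossman–Izumi [GI]). *Up to conjugacy, there are exactly seven noncommuting irreducible quadrilaterals of hyperfinite II₁ factors whose sides all have index at most 4. In each, the two lower sides have the same principal graph, and so do the two upper sides. The pairs (lower graph, upper graph) are*
$$(A_5,A_3),\quad (D_6^{(1)},A_3),\quad (E_6^{(1)},D_4),$$
$$(A_7,A_7),\quad (D_6,A_4),\quad (E_7^{(1)},A_5),\quad (E_7^{(1)},E_7^{(1)}).$$

### Previous work

Grossman and Jones [GJ] treated the case where all four sides are of type $A$, and found $(A_5,A_3)$ and $(A_7,A_7)$. Grossman [Gr] treated lower sides of type $A$ and index less than 4.

The only proof of the full theorem that I know is in [GI, §§3–6]. It first relates the angle between $P$ and $Q$ to the second cohomology of a subfactor. It then divides quadrilaterals into classes, according to whether the dual quadrilateral commutes and according to the Galois group of $N\subset M$. The cases left over use characterizations of group fixed-point subfactors and an analysis involving the Kac–Paljutkin algebra. That paper also contains results at larger indices, which are not reproved here.

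### What is new

The contribution is a proof that uses no angles, dual quadrilaterals, Galois-group classes or Kac algebras. Four steps replace them.

1. Since $P$ and $Q$ generate $M$, all summands of ${}_NM_N$ are generated by one bimodule. Counting dimensions then settles every case in which a lower side has index at most 3 or is not 3-supertransitive (§4).
2. In the remaining case, the identity (5.2) determines the upper side. No supertransitivity of the upper side is assumed.
3. Uniqueness of $Q$ follows because a certain bimodule has just two summands (§5). Noncommutativity of the new constructions follows from a short basis computation (Lemma 2).
4. The three examples with lower graph $A_7$ or $E_7^{(1)}$ come from a single construction, $Q=sPs^*$ (§6).

Several ideas are borrowed. Lemma 1(b) is due to Izumi and Kosaki [IK]. The comparison of $P$–$P$ bimodules through an isomorphism $P\to Q$, the role of depth four, and the $D_6$ example come from [GI]. The exclusion of even $A_n$ was known from [Gr], and our $A_7$ example is another form of the $D_5$ construction in [GJ]. Everything needed from these sources is proved below.

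No result about quadrilaterals is quoted. Like [GI], we use the classical classification of single subfactors of index at most 4.

## 2. Background

### Bimodules

We use the standard calculus of bifinite bimodules over II₁ factors [B, EK, LR]. We identify a bimodule with its space of bounded vectors when convenient. Thus $L^2(M)$ is written $M$, and fusion is the algebraic relative tensor product.

Write $XY$ for fusion, $X+Y$ for direct sum, $\bar X$ for the conjugate and $1$ for the trivial bimodule. Write $X\le Y$ if $X$ is a summand of $Y$, and put $\langle X,Y\rangle=\dim\operatorname{Hom}(X,Y)$. Equations between bimodules mean isomorphism. Every bimodule is a finite sum of irreducibles, and Frobenius reciprocity holds:
$$\langle XY,Z\rangle=\langle Y,\bar XZ\rangle=\langle X,Z\bar Y\rangle .$$

The dimension $d$ is additive, multiplicative and invariant under conjugation. A nonzero $X$ has $d(X)\ge1$, with equality exactly when $X$ is invertible. If $X$ is an irreducible $A$–$C$ bimodule and $B$ is the commutant of the right action, then $[B:A]=d(X)^2$. For an irreducible inclusion $A\subset B$, we have $d({}_AB_A)=[B:A]$.

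We record two standard consequences.

**(B1)** *A nonzero $X$ with $d(X)<\sqrt2$ is invertible.* Indeed, the complement of $1$ in $\bar XX$ has dimension less than 1.

**(B2)** *If $X$ is irreducible, then $\langle\bar XX,Y\rangle=\langle X,XY\rangle\le d(Y)$.* In particular, the invertible summands of $\bar XX$ occur once each and form the group $\{g:Xg=X\}$. This applies to $\bar XX={}_AB_A$ for any irreducible inclusion $A\subset B$ (compare [ILP]).

### Quoted results

Let $R$ be the hyperfinite II₁ factor.

**(G)** Let a finite group $G$ act outerly on a II₁ factor $B$. The elements of $G$ are linearly independent as maps. The inclusion $B^G\subset B$ is irreducible of index $|G|$, and $H\mapsto B^H$ is a bijection from subgroups to intermediate subfactors. The principal graph of $B^G\subset B^H$ is the component of the trivial representation in the induction–restriction graph of $H\subset G$. See [GHJ, JS]. Every finite group has exactly one outer action on $R$ up to conjugacy [J].

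An irreducible inclusion $A\subset B$ is *2-supertransitive* if ${}_AB_A=1+X$ with $X$ irreducible. The next three facts belong to the classification at index at most 4, due to Jones, Ocneanu, Popa, Izumi, Kawahigashi and others. See [GHJ, I, K, P1, P2] and the survey [JMS].

**(S1)** A 2-supertransitive inclusion with index in $(2,4]$ has the same principal and dual principal graph. This graph is one of
$$A_n\ (4\le n\le\infty),\quad D_{2n}\ (n\ge3),\quad E_6,\quad E_8,\quad E_6^{(1)},\quad E_7^{(1)},\quad E_8^{(1)},$$
rooted at the end of a longest arm. For the finite graphs $A_n,D_{2n},E_6,E_8$, the index is $4\cos^2(\pi/h)$ with $h=n+1,\ 4n-2,\ 12,\ 30$ respectively. For the others it is 4. The dimensions of the vertices are their Perron–Frobenius weights.

**(S2)** Each of $A_7$, $D_6$ and $E_7^{(1)}$ is the principal graph of exactly one hyperfinite subfactor up to isomorphism. For $E_7^{(1)}$ this subfactor is $R^G\subset(R\otimes M_2(\mathbb C))^G$. Here $G\subset SO(3)=\operatorname{Aut}M_2(\mathbb C)$ is the rotation group of the cube, acting outerly on $R$.

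**(S3)** The hyperfinite $D_6$ subfactor has an automorphism exchanging the two depth-four vertices of each of its graphs.

The automorphism in (S3) is the dual action in the orbifold construction [K]. It can also be read off from [MPS]. The relations of the $D_6$ planar algebra are invariant under the sign change $S\mapsto -S$ of its generator, which exchanges the depth-four projections $\frac12(f^{(4)}\pm S)$. This symmetry extends to the subfactor along a generating tunnel [P1].

Finally, let $X$ be the depth-two vertex of either graph in (S1). Counting paths of length two gives the following.

**(B3)** *The number of depth-three vertices is $\langle X,X^2\rangle$. If this number is 1, then $X^2$ is the sum of $1$, $X$ and the depth-four vertices, each taken once.*

## 3. Two lemmas

**Lemma 1.** *Let $A\subset B$ be irreducible, with ${}_AB_A=1+X$, where $X$ is irreducible and $d(X)>1$.*

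*(a) We have $X\le X^2$. The only algebra automorphism of $B$ fixing $A$ pointwise is the identity.*

*(b) Suppose $\langle X,X^2\rangle=1$, and let $A\subset\tilde B$ be another inclusion with ${}_A\tilde B_A=1+X$. Then there is a $*$-isomorphism $B\to\tilde B$ fixing $A$ pointwise.*

*Proof.* Take $X=\ker E_A$. For $x,y\in X$ write $xy=b(x,y)+m(x,y)$, with $b(x,y)\in A$ and $m(x,y)\in X$. Both $b$ and $m$ are bimodule maps on $X\otimes_AX$, and $b\ne0$. The $X$-component of associativity is
$$b(x,y)z-x\,b(y,z)=m(x,m(y,z))-m(m(x,y),z).\tag{3.1}$$

The left side is not identically zero. To see this, project a Pimsner–Popa basis onto $X$. This gives $z_i\in X$ with $y=\sum_i b(y,z_i)z_i^*$ for all $y\in X$. If the left side vanished, we would have
$$x\otimes y=\sum_i x\,b(y,z_i)\otimes z_i^*=b(x,y)\sum_i z_i\otimes z_i^*.$$
Then $b:X\otimes_AX\to A$ would be injective, contradicting $d(X)>1$.

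(a) By (3.1), $m\ne0$, so $X\le X^2$. An algebra automorphism fixing $A$ is a bimodule map, so it acts on $X$ by a scalar $t\neq0$. Then $t^2m=tm$, so $t=1$.

(b) Identify $\tilde B$ with $A\oplus X$, with structure maps $\tilde b,\tilde m$. Rescaling the identification on $X$ by $t$ replaces these by $t^2\tilde b,\ t\tilde m$. Since $\langle X^2,1\rangle=1$, we can arrange that $\tilde b=b$. By hypothesis $\tilde m=cm$ for a scalar $c$, and (3.1) forces $c^2=1$. Rescaling by $c$ gives an algebra isomorphism $\pi:B\to\tilde B$ fixing $A$. The map $x\mapsto\pi(x^*)^*$ is another such isomorphism, so it equals $\pi$ by (a). ∎

For $N\subset P\subset M$, with $N\subset M$ irreducible of finite index, put
$$\iota={}_PP_N,\qquad \kappa={}_MM_P .$$
Then $\bar\iota\iota={}_NP_N$ and $\bar\kappa\kappa={}_PM_P$. Since $\kappa\iota={}_MM_N$ is irreducible,
$$\langle\bar\kappa\kappa,\iota\bar\iota\rangle=1.\tag{3.2}$$

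An *$N$-embedding* is a unital $*$-homomorphism $\pi:P\to M$ fixing $N$ pointwise. It is *nontrivial* if it is not the inclusion. Let $\kappa_\pi$ be $M$ as an $M$–$P$ bimodule, with $P$ acting through $\pi$. Then $\kappa_\pi\iota=\kappa\iota$, so $\kappa_\pi$ is irreducible and $d(\kappa_\pi)=d(\kappa)$.

**Lemma 2.** *(a) Distinct $N$-embeddings give nonisomorphic bimodules $\kappa_\pi$.*

*(b) Suppose $N\subset P$ is 2-supertransitive of index greater than 2, and no factor lies strictly between $P$ and $M$. If $\pi$ is a nontrivial $N$-embedding and $Q=\pi(P)$, then $N\subset P,Q\subset M$ is a noncommuting irreducible quadrilateral.*

*Proof.* (a) A bimodule map $\kappa_\pi\to\kappa_{\pi'}$ is right multiplication by some $z\in M$ satisfying $\pi(p)z=z\pi'(p)$ for all $p\in P$. Such a $z$ commutes with $N$, so it is a scalar. Hence $z=0$ unless $\pi=\pi'$.

(b) Lemma 1(a) gives $Q\ne P$. Since $P\ominus N$ and $Q\ominus N$ are irreducible, $P\cap Q=N$. Maximality of $P$ gives $P\vee Q=M$.

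Let $(u_i)$ be a Pimsner–Popa basis of $P$ over $N$, and put $z=\sum_iu_i\pi(u_i^*)$. For $p\in P$,
$$pz=\sum_{i,j}u_jE_N(u_j^*pu_i)\pi(u_i^*)=\sum_ju_j\pi(u_j^*p)=z\pi(p).$$
So $z=0$, as in (a). If $E_PE_Q=E_N$, then $E_N\circ\pi=E_N$ would give $E_P(z)=\sum_iu_iE_N(u_i^*)=1$, a contradiction. ∎

## 4. The three group cases

In §§4–5, fix a noncommuting irreducible quadrilateral with sides of index at most 4.

### A common summand

Since $E_PE_Q\ne E_N$, the map $E_P:Q\ominus N\to P\ominus N$ is nonzero. So these two $N$–$N$ bimodules share an irreducible summand $\sigma$. The two copies intersect trivially because $P\cap Q=N$. Thus $\sigma$ occurs at least twice in ${}_NM_N$, and (B2) gives
$$r:=d(\sigma)\ge2 .$$
Since $[P:N]\le4$, there are two possibilities:
$${}_NP_N=1+\sigma,\qquad\text{or}\qquad {}_NP_N=1+\sigma+\tau_P\ \text{ with } r=2\text{ and }\tau_P\text{ invertible}.$$
The same holds for $Q$. In either case $\bar\sigma=\sigma$. In the second case, (B2) gives $\iota\tau_P=\iota$. Hence $\bar\iota\iota\tau_P=\bar\iota\iota$, so $\sigma\tau_P=\sigma$ and $\tau_P\le\sigma^2$.

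**Lemma 3.** *Every irreducible summand of ${}_NM_N$ occurs in a power of $\sigma$. Every irreducible summand of ${}_PM_P$ is an even vertex of the dual principal graph of $N\subset P$.*

*Proof.* The linear span of $(PQ)^n$ is the image of the multiplication map $(P\otimes_NQ)^{\otimes_N n}\to M$. These spans form an increasing sequence of summands of ${}_NM_N$, so the sequence stabilizes. Its union is dense because $P\vee Q=M$, and therefore equals $M$. All irreducible summands of $P$ and $Q$ occur in powers of $\sigma$, which proves the first claim. The second follows from ${}_PM_P\le\iota\,({}_NM_N)\,\bar\iota$. ∎

**Lemma 4.** *Suppose $[M:P]=[M:Q]=p$ is prime, and ${}_PM_P$ and ${}_QM_Q$ are sums of invertible bimodules. Then there is an outer action of a finite group $G$ on $M$ with $N=M^G$, $P=M^H$ and $Q=M^K$, where $H,K$ are distinct subgroups of order $p$ that generate $G$.*

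*Proof.* By (B2), the irreducible summands $M_g$ of ${}_PM_P$ are distinct and form a group of order $p$. Hence $M_gM_h\subset M_{gh}$ and $M_g^*=M_{g^{-1}}$. The character group $H$ therefore acts on $M$, with $\chi$ acting on $M_g$ by the scalar $\chi(g)$. Its fixed-point algebra is $P$. Similarly $Q=M^K$.

The group $G=\langle H,K\rangle\subset\operatorname{Aut}M$ has fixed-point algebra $P\cap Q=N$. It acts outerly because $N'\cap M=\mathbb C$. Its elements thus give distinct invertible $M$–$M$ bimodules stabilizing ${}_NM_M$, so $G$ is finite by (B2). ∎

### Case 1: $r=2$

Here $d(\sigma^2)=4$.

Suppose first that one of ${}_NP_N$, ${}_NQ_N$ is $1+\sigma$. By Lemma 1(a), $\sigma^2=1+\sigma+\epsilon$ with $\epsilon$ invertible. By (B2), the powers of $\sigma$ contain only $1,\epsilon,\sigma$. Lemma 3 and the multiplicity bound in (B2) give
$$[M:N]\le1+1+2^2=6,\qquad\text{while}\qquad [P:N],[Q:N]\ge3 .$$

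Otherwise both $\tau_P$ and $\tau_Q$ are present. An invertible bimodule occurs at most once in ${}_NM_N$, so $1,\tau_P,\tau_Q$ are distinct. Hence $\sigma^2$ is a sum of four invertibles. By (B2), the powers of $\sigma$ contain only these four and $\sigma$. This time
$$[M:N]\le4+2^2=8,\qquad\text{while}\qquad [P:N]=[Q:N]=4 .$$

In both situations the upper indices are at most 2. They are not 1, since the quadrilateral is noncommuting, so both equal 2. Each of ${}_PM_P$, ${}_QM_Q$ is then a sum of two invertibles, and Lemma 4 applies. The group $G$ has order 6 or 8 and is generated by two involutions. So **$G$ is dihedral of order 6 or 8**, and $H,K$ are generated by its two standard reflections.

### Case 2: $r>2$ and $\langle\sigma,\sigma^2\rangle\ge2$

Now ${}_NP_N={}_NQ_N=1+\sigma$. By (B3) and (S1), either both lower graphs are $E_6$, of index $2+\sqrt3$, or both are $E_6^{(1)}$, of index 4.

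In these graphs, every even vertex other than the depth-two vertex is invertible. The invertible even vertices form a group of order $p$, where $p=2$ for $E_6$ and $p=3$ for $E_6^{(1)}$.

By (3.2), the depth-two vertex does not occur in ${}_PM_P$. By Lemma 3 and (B2), ${}_PM_P$ is therefore the sum of the elements of a subgroup of this group. The subgroup is nontrivial, so it has order $p$. The same holds for $Q$, and Lemma 4 applies.

Now $[P:N]=[G:H]$ is an integer, which excludes $E_6$. So $G$ has order 12 and has two distinct subgroups of order 3. Hence **$G$ is the alternating group on four letters**. In this group, all ordered pairs of distinct subgroups of order 3 are conjugate.

### Existence and uniqueness in Cases 1 and 2

We have found three triples $(G,H,K)$ up to isomorphism. By (G), each determines the system $R^G\subset R^H,R^K\subset R$ up to conjugacy. This system is an irreducible quadrilateral, since $H\cap K=1$ and $\langle H,K\rangle=G$.

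It is also noncommuting. The map $E_PE_Q$ is the average over the set $HK$, while $E_N$ is the average over $G$. These differ because $|HK|<|G|$: the three inequalities are $4<6$, $4<8$ and $9<12$.

The induction–restriction graphs give the pairs $(A_5,A_3)$, $(D_6^{(1)},A_3)$ and $(E_6^{(1)},D_4)$.

## 5. The remaining case

By Lemma 1(a), it remains to consider
$$r>2,\qquad {}_NP_N={}_NQ_N=1+\sigma,\qquad\langle\sigma,\sigma^2\rangle=1 .$$
Lemma 1(b) gives a nontrivial $N$-embedding $\pi$ with $\pi(P)=Q$.

Let $\Gamma$ be the dual principal graph of $N\subset P$. By (B3), it begins with a chain $1,\iota,\xi,\lambda$, where
$$\iota\bar\iota=1+\xi,\qquad\xi\iota=\iota+\lambda,\qquad d(\xi)=r .$$
We have $1=\langle\kappa\iota,\kappa_\pi\iota\rangle=\langle\kappa+\kappa\xi,\kappa_\pi\rangle$, and $\kappa_\pi\neq\kappa$ by Lemma 2(a). Thus $\kappa_\pi\le\kappa\xi$, or equivalently $\xi\le\bar\kappa\kappa_\pi$. Define $\theta$ and $\beta$, with $\beta$ possibly zero, by
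$$\bar\kappa\kappa=1+\theta,\qquad\bar\kappa\kappa_\pi=\xi+\beta .\tag{5.1}$$
Multiplying both equations on the right by $\iota$ makes their left sides equal. Cancelling the common summand $\iota$ gives
$$\boxed{\ \theta\iota=\lambda+\beta\iota .\ }\tag{5.2}$$

So some irreducible $\eta\le\theta$ satisfies $\lambda\le\eta\iota$. This means that $\eta$ is a neighbour of $\lambda$ in $\Gamma$. By (3.2), $\eta\ne\xi$. Therefore $\eta$ has depth four.

Put $\varphi=(1+\sqrt5)/2$.

**Proposition 5.** *The graph $\Gamma$ is $A_7$, $D_6$ or $E_7^{(1)}$, and ${}_PM_P=1+\eta$.*

*Proof.* First suppose that $\eta$ is the only depth-four vertex. By (B3),
$$r^2-r=1+d(\eta)\le[M:P]\le4 .$$
This forces $r<\varphi^2$, so $3<[P:N]<4\cos^2(\pi/10)$. By (S1), $\Gamma$ is $A_6$, $A_7$ or $A_8$.

Suppose $\Gamma=A_{2n}$, with consecutive vertices $v_0,\dots,v_{2n-1}$. The formal alternating sum $w=v_1-v_3+\dots\pm v_{2n-1}$ satisfies $w\bar\iota=1$, by telescoping. So $\iota\bar w=1$, and in the Grothendieck group
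$$\kappa=\kappa\iota\bar w=\kappa_\pi\iota\bar w=\kappa_\pi .$$
This is false, so $\Gamma=A_7$. Then $d(\eta)=1+\sqrt2$ and $d(\theta)\le3<d(\eta)+1$. Hence $\theta=\eta$.

Now suppose that there are at least two depth-four vertices. By (S1), $\Gamma$ is $D_6$, with $r=\varphi^2$, or $E_7^{(1)}$, with $r=3$. Thus
$$d(\beta)=[M:P]-r\le4-\varphi^2<\sqrt2 .$$
By (B1), $\beta$ is zero or invertible.

- If $\beta=0$, then (5.2) says that $\theta\iota$ is irreducible. Hence so is $\theta$.
- If $\beta$ is invertible, then $\beta\le\bar\kappa\kappa_\pi$ gives $\kappa_\pi=\kappa\beta$. Substituting in (5.1) gives $\theta\beta=\xi$, so again $\theta$ is irreducible.

In both cases $\theta=\eta$. ∎

Reading off the weights of the depth-four vertices leaves four possibilities.

| Lower graph | Vertex $\eta$ | $[M:P]=1+d(\eta)$ | Upper graph |
|---|---|---|---|
| $A_7$ | the only one | $2+\sqrt2$ | $A_7$ |
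| $D_6$ | either one, of weight $\varphi$ | $\varphi^2$ | $A_4$ |
| $E_7^{(1)}$ | the one of weight 2 | $3$ | $A_5$ |
| $E_7^{(1)}$ | the one of weight 3 | $4$ | $E_7^{(1)}$ |

To check the last column, note that $P\subset M$ is 2-supertransitive by Proposition 5. In the first three rows, (S1) determines its graph from the index. In the last row $d(\beta)=1$, so $\eta\beta=\xi$ and
$$\eta^2=\eta\bar\eta=\xi\bar\xi=\xi^2 .$$
This is a sum of four distinct irreducibles, one of which is $\eta$. By (B3), the upper graph has one depth-three vertex and two depth-four vertices. At index 4 it must be $E_7^{(1)}$.

The same reasoning applies to $Q$. It gives the same row, since the lower sides are isomorphic and $[M:Q]=[M:P]$.

**Proposition 6.** *Two hyperfinite quadrilaterals belonging to the same row are conjugate.*

*Proof.* Mark the second quadrilateral with tildes. By (S2), we may identify $\tilde N\subset\tilde P$ with $N\subset P$. We may also assume $\tilde\eta=\eta$. This is automatic except for $D_6$, where we use (S3).

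The table and (B3) give $\langle\eta,\eta^2\rangle=1$. So Lemma 1(b) identifies $\tilde M$ with $M$ by an isomorphism fixing $P$.

Now $Q=\pi(P)$ and $\tilde Q=\tilde\pi(P)$, where $\kappa_\pi$ and $\kappa_{\tilde\pi}$ are both summands of $\kappa\xi$ of dimension $d(\kappa)$. By (B3),
$$\langle\kappa\xi,\kappa\xi\rangle=\langle1+\eta,\xi^2\rangle=2 .$$
So $\kappa\xi$ has exactly two irreducible summands. Their dimensions are $d(\kappa)$ and $(r-1)d(\kappa)$, which differ because $r>2$. Hence $\kappa_\pi=\kappa_{\tilde\pi}$. Lemma 2(a) gives $\pi=\tilde\pi$, so $Q=\tilde Q$. ∎

## 6. Existence of the four remaining quadrilaterals

For each row, we construct $N\subset P\subset M$ and a nontrivial $N$-embedding, such that:

- the lower graph and the index $[M:P]$ are as in the table;
- $N'\cap M=\mathbb C$;
- no factor lies strictly between $P$ and $M$.

Lemma 2(b) then gives a noncommuting quadrilateral, and §§4–5 place it in the required row. The last condition is automatic when $[M:P]<4$, because a proper inclusion has index at least 2. All factors below are subfactors of amplifications of $R$, so they are hyperfinite.

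### The $D_6$ row

Let $N\subset P$ be the $D_6$ subfactor. Let $a,b$ be its two depth-four $P$–$P$ bimodules. Since $a\iota=b\iota=\lambda$, the conjugates $\bar a,\bar b$ restrict to the same irreducible $N$–$P$ bimodule. Realize them on one Hilbert space, with the same left $N$-action and the same right $P$-action.

Let $M$ be the commutant of the right action. Then $N'\cap M=\mathbb C$. The left action for $\bar a$ gives an inclusion $P\subset M$ of index $d(a)^2=\varphi^2$. The left action for $\bar b$ is an $N$-embedding, and it is nontrivial because $a\ne b$.

### One construction for the other three rows

Suppose we are given:

- a finite-index chain of factors $N\subset P\subset B$ with $P'\cap B=\mathbb C$;
- a finite group $H\subset\operatorname{Aut}B$ that fixes $P$ pointwise and satisfies $(N'\cap B)^H=\mathbb C$;
- a nonscalar unitary $s\in N'\cap B$ with $h(s)=\pm s$ for all $h\in H$.

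Put $M=B^H$. Then $N'\cap M=\mathbb C$. The group $H$ acts outerly because $P'\cap B=\mathbb C$, so $[M:P]=[B:P]/|H|$. The formula
$$\pi(p)=sps^*$$
defines an $N$-embedding of $P$ into $M$, since the signs cancel. It is nontrivial because $s\notin P'\cap B$.

**The two $E_7^{(1)}$ rows.** Let $G\cong\mathfrak S_4$ be the rotation group of the cube. Put
$$B=R\otimes M_2(\mathbb C),\qquad P=B^G,\qquad N=R^G\otimes1 .$$
By (S2), $N\subset P$ has graph $E_7^{(1)}$. By (G), $P'\cap B=\mathbb C$ and $N'\cap B=M_2(\mathbb C)$.

Identify $\mathbb R^3$ with the traceless self-adjoint matrices in $M_2(\mathbb C)$, so that unit vectors are unitaries. Let $s$ be a unit vector pointing to a face centre or to a vertex of the cube. Let $H\subset G$ be the stabilizer of the line $\mathbb Rs$.

The group $H$ contains a nontrivial rotation about this line and a rotation reversing it. So it fixes no nonzero vector, and $(N'\cap B)^H=\mathbb C$. It is a maximal subgroup of $G$, of index 3 for a face centre and index 4 for a vertex. By (G), $P$ is maximal in $M=B^H$, with index 3 or 4 respectively.

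**The $A_7$ row.** Let $N\subset P$ be the $A_7$ subfactor, with principal graph $w_0,\dots,w_6$. The even vertices are $N$–$N$ bimodules, the odd ones are $P$–$N$ bimodules, and the edges describe induction and restriction on the left.

Right fusion with the invertible bimodule $w_6$ is a graph automorphism taking $w_0$ to $w_6$. Hence
$$w_jw_6=w_{6-j}.$$
In particular $w_6^2=1$. So $w_6$ has left and right dimension 1, and is given by an automorphism $\alpha$ of $N$ with $\alpha^2$ inner.

Let $B$ be the commutant of the right $N$-action on $w_3$. Then
$$P'\cap B=\mathbb C,\qquad[B:P]=d(w_3)^2=4+2\sqrt2 .$$
As an $N$–$N$ bimodule, $w_3$ is $w_2+w_4$. Thus $N'\cap B=\mathbb C1+\mathbb Cs$, where $s$ is $1$ on $w_2$ and $-1$ on $w_4$.

The isomorphism $w_3w_6=w_3$ gives a unitary $u$ on $w_3$ that commutes with $P$ and satisfies $u(\zeta n)=u(\zeta)\alpha(n)$ for $\zeta\in w_3$ and $n\in N$. So $\gamma=\operatorname{Ad}u$ is an automorphism of $B$ fixing $P$.

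Since $\alpha^2$ is inner and $w_3$ is irreducible, $u^2$ is right multiplication by a unitary of $N$. Hence $\gamma^2=1$. Since $w_2w_6=w_4$, the unitary $u$ exchanges the two summands, so $\gamma(s)=-s$. The construction therefore applies with $H=\{1,\gamma\}$, and gives $[M:P]=2+\sqrt2$.

### Conclusion

Section 4 gives exactly three conjugacy classes, and §§5–6 give exactly four more. Their pairs of principal graphs are distinct. This proves the Theorem. ∎
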